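\documentclass[a4,aps,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Avalanche exponents and cutoffs in sequential bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that avalanches in sequential bootstrap percolation follow a power law when the transition is first order, and are cut off at a size of order $\log N$ when it is continuous. We prove that both halves of this criterion can fail, and we find the laws that replace them. At the continuous transition $m=2$, the integrated distribution on a Bethe lattice decays as $a^{-4}$, not $a^{-5/2}$. On a random regular graph of $N$ sites the largest avalanches are of order $N^{1/3}$ and have an explicit joint limit law. At the first order transition $m=2d-1$ on a hypercubic lattice of side $L$, we determine the distribution on a logarithmic scale, and it is not a power law. We also find the sharp size of the largest avalanche before the collapse. On the square lattice it is $(81/\pi^4+o(1))(\log L\,\log\log L)^2$.
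\end{abstract}

\maketitle

\section{Introduction}

Bootstrap percolation~\cite{clr} models a diluted magnet in which an ion keeps its moment only if it has enough magnetic neighbors. Sites of a lattice with coordination number $z$ are occupied with probability $p$, and sites with fewer than $m$ occupied neighbors are culled recursively. What remains is the $m$-core. As $p$ decreases the infinite core may vanish continuously or by a jump, and the two cases can be hard to separate numerically.

The sequential process~\cite{manna,fdm,fsd} follows this transition one site at a time. It starts from the full lattice of $N$ sites. A surviving site is chosen uniformly and removed (an attack), unstable sites are culled, and this is repeated until nothing is left. The sites lost in one round, including the attacked site, form an avalanche. Equivalently, the sites receive independent uniform labels in $(0,1)$ and are attacked in decreasing order of label, skipping those already culled.

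Farrow, Shukla and Duxbury~\cite{fsd} proposed, on numerical evidence, that the avalanches reveal the order of the transition. They should follow a power law at a first order transition, including the metastable ones with $p_c\to1$, and be truncated at a continuous one. Shukla~\cite{shukla} studied this on a Bethe lattice. For $m\ge3$ he obtained a size distribution $a^{-3/2}$ at $p_c$ and $a^{-5/2}$ after integration over $p$. He asserted the exponent $5/2$ for continuous transitions as well, and attributed its absence from simulations to a cutoff of order $\log N$. Related work on avalanches has concentrated on $m\ge3$ on random graphs~\cite{gdm,ljk}.

We solve the problem in one family of each kind. Sections II and III treat the continuous transition $m=2$ on the Bethe lattice and on random regular graphs. There we find a power law with exponent $4$, a cutoff $N^{1/3}$, and the joint limit law of the largest avalanches. Sections IV--VI treat the first order transition $m=2d-1$ on the hypercubic lattice in every dimension $d\ge2$. There we find the distribution of the avalanches that precede the collapse, and their cutoff with its leading constant.

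The closest rigorous results are the following. On Erd\H{o}s--R\'enyi graphs the near-critical 2-core is known to consist of long paths~\cite{dklp}, and at a fixed density in the critical window the longest has mean length of order $N^{1/3}$~\cite{rrr}. Those results describe one core, whereas we need the jumps along the entire process. On the hypercubic lattice the time of collapse was found in Refs.~\cite{al,holroyd,bbdm}, and in two dimensions it was refined in Refs.~\cite{hm,ht}. Hartarsky and Lichev~\cite{hl} proved that the last avalanche on the square lattice removes all but $o(N)$ sites, and noted that this extends to $m=2d-1$ in all dimensions. We know of no previous determination of the distribution or the cutoff of the earlier avalanches.

Below, $c$ and $C$ are positive constants that may change from line to line. They may depend on fixed parameters but not on $N$. We omit integer parts, and write ``whp'' for ``with probability tending to one''.

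\section{Avalanches on a Bethe lattice}

Let $m=2$ and $z\ge3$. A site survives culling exactly when it lies on a doubly infinite occupied path. Call a branch of the tree live if its top site starts an infinite occupied path inside the branch. The probability $P^*$ of this is the largest root of
\be
P^*=p\,[1-(1-P^*)^{z-1}], \label{fix}
\ee
and it is positive for $p>p_c=1/(z-1)$. Let $\Pi_a^{int}$ be the probability that a given site starts an avalanche of size $a$ at some point of the process.

Suppose the root has label $p$. It is still present at its turn if and only if $k\ge2$ of its branches are live. After its removal, the top site of a live branch is culled if and only if exactly one of its own sub-branches is live. This has conditional probability
\[
\mu=p(z-1)(1-P^*)^{z-2},
\]
and the culling then continues into that sub-branch. Hence each live branch independently loses $j$ sites with probability $(1-\mu)\mu^j$. Summing over the branches gives the first formula below.

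\begin{theorem}
For $m=2$ on the Bethe lattice with $z\ge3$,
\be
\Pi_a^{int}=\sum_{k=2}^{z}\binom zk\binom{a+k-2}{k-1}\int_{p_c}^1 (P^*)^k(1-P^*)^{z-k}(1-\mu)^k\mu^{a-1}\,dp
\;\sim\;\frac{48z}{(z-2)^2}\,a^{-4}\qquad(a\to\infty). \label{bethe}
\ee
\end{theorem}

To obtain the asymptotic form, note that $\mu$ is the slope of the right side of Eq.~(\ref{fix}) at its largest root. By strict concavity $\mu<1$ for $p>p_c$, so only a neighborhood of $p_c$ contributes. For $p=p_c(1+\epsilon)$,
\[
P^*=\frac{2\epsilon}{z-2}+O(\epsilon^2),\qquad \mu=1-\epsilon+O(\epsilon^2).
\]
By Laplace's method the $k$-th term is of order $a^{k-1}\int_0^\infty\epsilon^{2k}e^{-a\epsilon}d\epsilon$, that is, of order $a^{-k-2}$. The term $k=2$ dominates, and is asymptotic to
\[
\binom z2\frac{4p_c}{(z-2)^2}\;a\int_0^\infty\epsilon^4e^{-a\epsilon}\,d\epsilon=\frac{48z}{(z-2)^2}\,a^{-4}.
\]

The derivation of the exponent $5/2$ in Ref.~\cite{shukla} rests on a square root singularity of the branch generating function. For $m=2$ the equation for that function is linear, and the singularity is a pole.

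\section{The cutoff on a random graph}

We keep $m=2$ and use the pairing model, in which each of $N$ sites has $z$ half-edges and the half-edges are paired uniformly at random. Loops and multiple edges count toward the degree.

Let $\Gamma_1<\Gamma_2<\cdots$ be a Poisson process of rate one on $(0,\infty)$, and put $\Gamma_0=0$. Let $\Xi$ consist of the points $\Gamma_1,\Gamma_3,\Gamma_5,\ldots$, together with a conditionally independent Poisson process of intensity $ds/(3s)$ on $\bigcup_{j\ge0}(\Gamma_{2j},\Gamma_{2j+1})$. Let $\Delta_1\ge\Delta_2\ge\cdots$ be the gaps between consecutive points of $\{s^{2/3}:s\in\Xi\}$. They are positive, and they can be ranked because $\Gamma_{2j+1}^{2/3}-\Gamma_{2j-1}^{2/3}=O(j^{-1/3}\log j)$ almost surely.

\begin{theorem}
Let $A_1\ge A_2\ge\cdots$ be the avalanche sizes in the whole process. For each fixed $k$,
\be
N^{-1/3}(A_1,\ldots,A_k)\longrightarrow\kappa\,(\Delta_1,\ldots,\Delta_k)\quad\mbox{in distribution},\qquad \kappa=\left(\frac{9z}{2(z-2)^2}\right)^{1/3}.
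\ee
\end{theorem}

The pairing is simple with probability bounded away from zero. The order $N^{1/3}$ therefore also holds on a uniform simple $z$-regular graph.

For the proof we reveal the graph while destroying it, in the manner of Kim~\cite{kim} and of Janson and Luczak~\cite{jl}. Give each half-edge an independent uniform mark in $(0,1)$. The degree of a present site is its number of unpaired half-edges. An unpaired half-edge at a removed site is called free. We repeat the following rule.
\begin{itemize}
\item If there are free half-edges, take the one most recently freed, breaking ties by a fixed order. Pair it with the unpaired half-edge of largest mark among all the others. If this leaves a present site with degree one, cull that site.
\item If there is no free half-edge, attack the present site of largest label.
\end{itemize}
Let $x$ and $p$ be the last mark and the last label selected, both initially 1. Given the history, the unpaired half-edges have independent uniform marks in $(0,x)$, and the present sites have independent uniform labels in $(0,p)$. The pairings and attacks are thus uniform, as required. The present sites are exactly those with label below $p$ and at least two marks below $x$.

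Let $W$ be the number of free half-edges. An attack makes $W\le z$. A pairing changes $W$ by $0$ if the partner is at a site of degree two, by $-1$ if it is at a site of higher degree, and by $-2$ if it is free. Call a pairing of the second kind a hit. An avalanche contains at most $z$ hits, and its size differs from its number of pairings by at most $z$.

{\it Deterministic approximation.} After $j$ pairings there are $T=zN-2j$ unpaired half-edges, and
\be
-\log x=\sum_{i=0}^{j-1}\frac{E_i}{zN-2i-1}, \label{expo}
\ee
where the $E_i$ are independent exponential variables of mean one. The sum has mean $\frac12\log(zN/T)+O(1/T)$ and variance $O(1/T)$. By Kolmogorov's inequality, whp
\be
T=(1+o(1))\,zNx^2\quad\mbox{uniformly for } x\ge x_*=N^{-7/20}. \label{T}
\ee

Let $H(p,x)$ count the marks below $x$ at sites that have label below $p$ and at least two such marks. It is monotone in both variables, and its mean is $zNpx[1-(1-x)^{z-1}]$. Chernoff's bound, applied on a grid of ratio $1+1/\log N$, shows that whp $H$ is $1+o(1)$ times its mean uniformly for $p\ge p_c/2$ and $x\ge x_*$. Along the process $T=W+H(p,x)$. Comparison with Eq.~(\ref{T}) rules out $p\le p_c/2$, and then gives
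\be
p=(1+o(1))\,\frac{x}{1-(1-x)^{z-1}}\qquad(x\ge x_*). \label{px}
\ee
In particular $p=p_c+o(1)$ when $x$ is of order $N^{-1/3}$. In that range we use the variable $s=Np_c\binom z3x^3$, and Eq.~(\ref{T}) becomes
\be
T/2=(1+o(1))\,\kappa N^{1/3}s^{2/3}. \label{Ts}
\ee

{\it Early avalanches are small.} Fix $\delta>0$ and put $n=\delta N^{1/3}$. Whp every $n$ consecutive $E_i$ sum to at least $n/2$. Suppose that an avalanche starts at $s\ge J$, with $J$ large, and contains $n$ pairings. By Eqs.~(\ref{expo}) and (\ref{T}) it lowers $\log x$ by at least $n/(3zNx^2)$, and so lowers $x^2$ by at least $cn/N$. Thus $x^2$ sweeps through an entire cell $(k\theta,(k+1)\theta]$, where $\theta=c\delta N^{-2/3}$ and $k\ge k_0(J)$, with $k_0(J)\to\infty$ as $J\to\infty$.

Consider the sites with label below $p_c/2$ that have a mark whose square is in this cell and two smaller marks. By Eq.~(\ref{px}) they have not been attacked, so each causes a hit. Their number is binomial, with mean at least $cN\theta^{3/2}\sqrt k=c\delta^{3/2}\sqrt k$. The probability that it is at most $z$ for some $k\ge k_0$ is bounded by
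\[
\sum_{k\ge k_0}C\exp(-c\delta^{3/2}\sqrt k),
\]
which tends to zero as $J\to\infty$. Avalanches starting at $s\ge J$ are therefore negligible on the scale $N^{1/3}$.

{\it The critical window.} Now let $s$ decrease from $J$ to a fixed $\eta>0$. The number of sites with three marks below the level $s=J$ is bounded in probability. Whp none of them has four such marks, and none has a label within $o(1)$ of $p_c$. Those with label above $p_c$ have gone before the window opens, and those with label below $p_c$ are not attacked in it. For the latter, the third smallest marks, expressed in the variable $s$, converge to the points $\Gamma_i$ in $(0,J)$. So the hits occur at the $\Gamma_i$, and all attacks in the window are on sites of degree two.

An avalanche starting in the window thus begins with $W=2$. Since $T$ is even, $W$ has the parity of the number of sites of degree three. Such an avalanche therefore starts in some interval $(\Gamma_{2j},\Gamma_{2j+1}]$. One of its two free half-edges waits while the other arm advances.

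Condition on the marks of the sites that had degree three when the window opened. The waiting half-edge still has a uniform mark in $(0,x)$. If the avalanche starts at $s$, this mark corresponds to a value below $s'$ with probability
\[
(s'/s)^{1/3}=\exp\Big(-\int_{s'}^s\frac{du}{3u}\Big).
\]
If that value is reached before $\Gamma_{2j}$, the two free half-edges are paired and the avalanche ends. Otherwise the hit at $\Gamma_{2j}$ makes $W=1$, and the hit at $\Gamma_{2j-1}$ ends the avalanche. These are exactly the rules that generate $\Xi$.

The avalanche in progress at $s=J$ ends within $z$ hits, and hence above $J/2$ with probability close to one for large $J$. So the endpoints of avalanches in $[\eta,J/2]$ converge to $\Xi\cap[\eta,J/2]$, up to an event whose probability vanishes as $J\to\infty$. Equation~(\ref{Ts}) converts the gaps between endpoints into sizes. Only $(\kappa\eta^{2/3}+o(1))N^{1/3}$ pairings occur below $\eta$. Letting $\eta\to0$ and $J\to\infty$ proves Theorem 2.

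\section{Bootstrap dynamics on a hypercubic lattice}

We now take the torus $(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$, $N=L^d$ and $m=2d-1$. A site is culled as soon as two of its neighbors are empty. Following Holroyd~\cite{holroyd}, put
\[
\beta(u)=\tfrac12\big(u+\sqrt{4u-3u^2}\big),\qquad g(y)=-\log\beta(1-e^{-y}),\qquad \lambda=\int_0^\infty g(s^{d-1})\,ds .
\]
The function $g$ is positive and decreasing, $g(y)\sim e^{-2y}$ for large $y$, and $\lambda=\pi^2/18$ when $d=2$. We use the scales
\[
\rho=\frac{\log L}{\lambda},\qquad q=\rho^{-(d-1)},\qquad \ell=\rho\,\big(\tfrac12\log\rho\big)^{1/(d-1)} .
\]

\begin{theorem}
Leave out the last avalanche. As $L\to\infty$, the following hold in probability.

(a) For fixed $x>0$, the number $n(x)$ of avalanches of size at least $(x\rho)^d$ satisfies
\be
\frac{\log n(x)}{\log N}\longrightarrow\frac1\lambda\int_x^\infty g(s^{d-1})\,ds . \label{profile}
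\ee

(b) The largest avalanche has size
\be
A^*=(1+o(1))\,\ell^d=(1+o(1))\left(\frac{\log L}{\lambda}\right)^d\left(\frac{\log\log L}{2}\right)^{d/(d-1)} . \label{cutoff}
\ee
\end{theorem}

This section contains the basic estimates and the two upper bounds. The lower bounds follow in Sections V and VI.

{\it Boxes.} Give the sites independent exponential attack times of mean one, and let $\omega_t$ be the set attacked by time $t$. Write $[Y]$ for the set that is empty after $Y$ is removed and culling is completed. The empty set at time $t$ is $[\omega_t]$. Let $\tau$ be the time of the last avalanche.

A box $B$ is a product of intervals, with sides $a_i$ and face areas $F_i=|B|/a_i$. Let $b(B)$ be its longest side, $\phi(B)$ the sum of its sides, and $\Phi(B)$ its largest face. The shortest side is at most $(|B|/b)^{1/(d-1)}$, so
\be
\Phi(B)\ge|B|^{(d-2)/(d-1)}\,b(B)^{1/(d-1)} . \label{face}
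\ee

We call $B$ spanned if $[\omega_t\cap B]=B$, and write $Z(B)$ for the probability of this. For $B\subset B'$ we say that $B$ grows to $B'$ if $[B\cup(\omega_t\cap B')]=B'$. This event depends only on $B'\setminus B$, and we write $G(B,B')$ for its probability. By independence,
\be
Z(B')\ge Z(B)G(B,B'),\qquad G(B,B'')\ge G(B,B')G(B',B''). \label{super}
\ee

We use the merging procedure of Aizenman and Lebowitz~\cite{al}. Start from the single attacked sites, and repeatedly replace two boxes at graph distance at most two by their hull, the smallest box containing both. Two boxes that merge are spanned by disjoint sets of sites. The procedure ends with $[\omega_t]$, written as a union of spanned boxes at mutual distance at least three. We call these maximal boxes. It follows that a spanned box with $b\ge k$ contains a spanned box with $k\le b\le2k$. Also, in a spanned box any two consecutive slices contain an attacked site.

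Put $K=\ell^d$. Since $qK\gg\log L$, whp every axis-parallel segment of $K$ sites contains a site attacked by time $q/2$. We assume this from now on. At later times an empty box with $b\ge K$ grows layer by layer to the whole torus.

The one deep result that we quote is the sharp threshold of Balogh, Bollob\'as, Duminil-Copin and Morris (Ref.~\cite{bbdm}, Theorems 1 and 2 and Remark 1; the case $d=2$ is due to Holroyd~\cite{holroyd}). Fix $\epsilon>0$ and consider a cube of side $L$. At attack density $(1+\epsilon)q$ the cube is spanned whp. At density $(1-\epsilon)q$, whp it has no connected empty set of diameter $C\log L$. Collapse of the torus requires a spanned box with $K\le b\le2K$, and any such box lies in one of $2^d$ fixed translates of the cube. Hence $\tau/q\to1$ in probability, and all maximal boxes before time $\tau$ have $b<K$.

For fixed $\delta\in(0,1)$, define $t_\delta$ by $\Prob(\tau\le t_\delta)=\delta$. In what follows $t$ is always such a quantile. Thus $t\sim q$, and for fixed $\theta>0$,
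\be
\exp[-2t(\theta\ell)^{d-1}]=\ell^{-\theta^{d-1}+o(1)} . \label{ell}
\ee

{\it Growth estimates.} The following three bounds are standard~\cite{al,holroyd}. First, if $B'$ is obtained from $B$ by adding $k$ layers on a face of area $F$, then
\be
G(B,B')\ge(1-e^{-tF})\,e^{-kg(tF)} . \label{grow}
\ee
Indeed, it suffices that the last layer is attacked and that no two consecutive layers are both unattacked. With $u=1-e^{-tF}$, the probability $\alpha_k$ of the second condition obeys $\alpha_{k+2}=u\alpha_{k+1}+u(1-u)\alpha_k$ and $\alpha_0=\alpha_1=1$. Induction gives $\alpha_k\ge\beta(u)^k$, and the two conditions together have probability $u\alpha_{k-1}$.

Second, suppose the $i$-th side of $B'\supset B$ exceeds that of $B$ by $k$. Then at least $k/2-1$ disjoint pairs of consecutive slices must each be attacked, so
\be
G(B,B')\le\exp\big[-(k/2-1)\,e^{-2tF_i(B')}\big] . \label{block}
\ee

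Third,
\be
Z(D)\le\ell^C\exp[-c\,b(D)/\log\ell]\qquad\mbox{if } b(D)\le2\ell . \label{small}
\ee
For $b\le\rho/12$ a pair of slices is attacked with probability at most $1/3$, which gives $Z\le3^{-\lfloor b/2\rfloor}$. A larger spanned box contains a spanned box with $\rho/24\le b\le\rho/12$, and $\ell\le\rho\log\ell$.

The next lemma bounds $Z$ without calculating it. If spanned boxes of some shape were too common, the lattice would already have collapsed.

\begin{lemma}
Let $b(B)\le K$ and $t\Phi(B)\ge c$, and put $b'=\max\{b(B),(d+1)\ell\}$. Then
\be
NZ(B)\le C\,b'^{\,d}\exp\big[Cb'e^{-2t\Phi(B)}\big] . \label{rare}
\ee
For fixed $x>0$, uniformly over such boxes with $|B|\ge(x\rho)^d$,
\be
NZ(B)\le\exp\Big[d\rho\int_x^\infty g(s^{d-1})\,ds+o(\rho)\Big] . \label{rare2}
\ee
\end{lemma}

{\it Proof.} Enlarge $B$ to a cube $Q$ of side $b'$ by repeatedly adding a block of $\sqrt{b'}$ layers on the largest face, or fewer layers if the side reaches $b'$. There are $O(\sqrt{b'})$ blocks, and each uses a face of area at least $\Phi(B)$. By Eq.~(\ref{grow}) and the inequality $\sqrt{b'}e^{-y}\le1+b'e^{-2y}$,
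\[
-\log G(B,Q)\le C\big(1+b'e^{-2t\Phi(B)}\big).
\]
The same estimate shows that $Q$ grows to a cube of side $K$ with probability at least $c$, because $Ke^{-2t\Phi(Q)}\to0$ by Eq.~(\ref{ell}).

Place $n\ge cN/b'^{\,d}$ disjoint translates of $Q$ in the torus. Let $X$ count those that are spanned and grow to side $K$. Then $\mathbb EX\ge cnZ(Q)$. Each of these events is independent of all but $CK^d$ of the others, and two of them hold together with probability at most $Z(Q)^2$. Chebyshev's inequality gives
\[
\Prob(X=0)\le1/\mathbb EX+CK^d/n .
\]
The last term tends to zero. Since $X>0$ forces $\tau\le t$, the left side is bounded away from zero. So $\mathbb EX\le C$, that is, $NZ(Q)\le Cb'^{\,d}$. Equation~(\ref{super}) now gives Eq.~(\ref{rare}).

Let $|B|\ge(x\rho)^d$. If $b(B)\ge\ell$, Eq.~(\ref{face}) gives $t\Phi\ge c(b/\rho)^{1/(d-1)}$. As $b/\rho\to\infty$, the right side of Eq.~(\ref{rare}) is then $e^{o(\rho)}$.

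If $b(B)<\ell$, every side of $B$ is at least $c\rho/\log\ell$, so each block multiplies the volume by $1+o(1)$. At volume $v^d$ the face in use has area $F\ge v^{d-1}$. A layer adds volume $F$ at cost $g(tF)$, and $g(tF)/F$ decreases with $F$. Hence
\[
-\log G(B,Q)\le(1+o(1))\,d\int_{x\rho}^\infty g(tv^{d-1})\,dv+O(\sqrt\ell).
\]
This proves Eq.~(\ref{rare2}).

{\it Upper bound in Theorem 3(a).} Take $t=t_{1-\delta}$ and suppose $\tau\le t$. Each avalanche before the last creates a new maximal box that contains it. This box has $b<K$ and is spanned at time $t$. There are at most $K^d=e^{o(\rho)}$ shapes, and $d\rho=(\log N)/\lambda$. Equation~(\ref{rare2}) and Markov's inequality give the bound, since $\delta$ is arbitrary.

{\it Upper bound in Theorem 3(b).} Suppose $t_\delta<\tau\le t_{1-\delta}$ and $A^*\ge(1+\epsilon)^d\ell^d$. Just before $\tau$ there is a maximal box $B$ of at least this volume, with $b<K$. It is spanned at time $t_{1-\delta}$. Also, the $2d$ slabs of thickness two on its faces are unattacked at time $t_\delta$. These two events are independent, and the second has probability $\exp(-4t_\delta\sum_iF_i)$.

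Since $\sum_iF_i\ge d|B|^{(d-1)/d}$, this probability is at most $\ell^{-2d(1+\epsilon)+o(1)}$. For $b\le C_1\ell$ there are $O(\ell^d)$ shapes, and Eq.~(\ref{rare}) gives $NZ(B)=O(\ell^d)$ for each. The expected number of such boxes is therefore at most $\ell^{-2d\epsilon+o(1)}$.

For $b>C_1\ell$ with $C_1$ large, Eq.~(\ref{face}) gives $e^{-2t\Phi}\le\ell^{-3d^2}$. There are at most $K^d$ shapes, and $NZ(B)\le CK^d$ for each. The expected number is at most $CK^{2d}\ell^{-3d^2}$. Both expectations tend to zero, which proves the bound.

\section{Triggering a large avalanche}

A large empty box need not contain a large avalanche, since it might have formed in many stages. We now show that a large box can be made to form in a single stage, at a cost that is only a power of $\ell$.

Put $M=12d^2$ and $h=\log\ell$. Call a set sparse if every cube of side $h$ contains fewer than $M$ of its sites. A given cube of side $h$ contains $M$ attacked sites with probability at most
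\be
(h^dt)^M\le\ell^{-6d^2}. \label{dense}
\ee
For $S\subset R$, let $G^{sp}(S,R)$ be the probability that $S$ grows to $R$ and $\omega_t\cap(R\setminus S)$ is sparse.

\begin{lemma}
Let $t=t_\delta$, and let $S\subset R$ be boxes with all sides between $c\rho$ and $\ell$. Suppose that $\nu=NZ(S)G^{sp}(S,R)\ge\exp(\ell^c)$. Then, with probability at least $1-\delta-o(1)$, at least $\ell^{-C}\nu$ avalanches before the last have size at least $(1-o(1))|R|-|S|$.
\end{lemma}

{\it Proof.} Write $S=\prod_i[l_i,r_i]$. Let $S^+$ be $S$ enlarged by $10M$ layers on every side. In $S^+\setminus S$ we choose one trigger site and finitely many helper sites. In the first three items, unspecified coordinates are at the midpoints of the sides of $S$.
\begin{itemize}
\item The trigger has $x_1=r_1+2$.
\item For each $i\ge2$, two helpers have $x_1=r_1+2$ and $x_i=r_i+2$ or $x_i=l_i-2$.
\item One helper has $x_1=l_1-2$ and $x_2=r_2+2$.
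\item Over each face of $S$ there is one helper at each of the distances $4,6,\ldots,10M$.
\end{itemize}
The sides of $S$ are much longer than $h$, so we can arrange that no cube of side $h$ contains two helpers. Every helper is at distance at least four from $S$. Absorbing these sites in the order listed makes $S$ grow to $S^+$.

Let $U$ be a cube of side $5K$ centered on $R$. Call $U$ successful if the following hold at time $t$:
\begin{enumerate}
\item $S$ is spanned.
\item The attacked sites of $S^+\setminus S$ are exactly the trigger and the helpers.
\item The attacked sites of $R\setminus S^+$ are sparse, and together with $S^+$ they empty $R$.
\item The attacked sites of $U\setminus(R\cup S^+)$ are sparse.
\item The trigger was attacked last among the attacked sites of $U$.
\end{enumerate}
The first four conditions concern disjoint regions. The second has probability at least $\ell^{-C}$, because it involves a bounded number of attacks and $t|S^+\setminus S|=O(\log\ell)$. The third has probability at least $G^{sp}(S,R)$, by monotonicity. The fourth holds whp by Eq.~(\ref{dense}). Given these four, the fifth has probability at least $1/|U|$. So success has probability at least $\ell^{-C}Z(S)G^{sp}(S,R)$. Among $cN/K^d$ disjoint translates of $U$ there are whp at least $\ell^{-C}\nu$ successes.

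Suppose that $U$ is successful and $\tau>t$. Let $Y$ consist of the helpers and the attacked sites of $U\setminus S^+$. Every cube of side $h$ contains fewer than $2M$ sites of $Y$. A box spanned by $Y$ with $4M\le b\le8M$ would need at least $2M$ sites. Hence all maximal boxes of $[Y]$ have $b<4M$.

If one of these boxes came within distance two of $S$, it would lie inside $S^+$. It would then be a single helper, which is too far from $S$. So no further site is culled from the state in which $S\cup[Y]$ is empty. Moreover $|[Y]\cap R|\le C|R|/h^d=o(|R|)$.

Before $\tau$, every maximal box of the torus that meets $R$ has $b<K$, and so is spanned inside $U$. Just before the trigger is attacked, the empty part of $R$ is therefore contained in $S\cup[Y]$. Just after, all of $R$ is empty. Different successes give different avalanches, and the lemma follows.

{\it Lower bound in Theorem 3(a).} Fix a small $\epsilon>0$. Let $S\subset R$ be cubes of sides $\epsilon\rho$ and $(x+2\epsilon)\rho$ with a common corner. Building $S$ from that corner, with an attacked site in every new layer, gives
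\[
Z(S)\ge c\,t\prod_{j\le\epsilon\rho}\big(1-e^{-tj^{d-1}}\big)^d\ge\exp[-C\rho\,\epsilon\log(1/\epsilon)],
\]
with $C$ independent of $\epsilon$. Next add blocks of $\sqrt\rho$ layers in the $d$ directions in turn, and use in each block the event behind Eq.~(\ref{grow}). This gives an event on which $S$ grows to $R$, of probability at least
\[
\exp\Big[-d\rho\int_\epsilon^{x+2\epsilon}g(s^{d-1})\,ds-o(\rho)\Big].
\]

This event depends only on which of the disjoint layers are attacked, and each layer is attacked with probability at least $c$. Conditionally on it, any $M$ given sites of $R\setminus S$ are thus all attacked with probability at most $(Ct)^M$. So the attacked set is sparse whp, and
\[
\log\nu\ge d\rho\int_{x+2\epsilon}^\infty g(s^{d-1})\,ds-C\rho\,\epsilon\log(1/\epsilon)-o(\rho).
\]
Since $|R|-|S|\ge(x+\epsilon)^d\rho^d$, Lemma 2 gives the bound on letting $\epsilon$ and $\delta$ tend to zero.

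\section{The largest avalanche before the collapse}

It remains to prove the lower bound in Theorem 3(b). The explicit construction above has an error $e^{o(\rho)}$, which is now too large. Instead we extract $S$ and $R$ from the box that causes the collapse. Fix a small $\epsilon>0$, put $t=t_\delta$, and call a box large if $\epsilon\ell/5\le b\le2\ell$.

{\it Step 1: growth proceeds in small steps.} If the smallest face of a large box has area at most $1/t$, then $Z\le(1-e^{-2})^{\lfloor b/2\rfloor}\le e^{-c\ell}$. As $\log N=o(\ell)$, whp no such box is spanned. Any other large box has $|B|\ge b/t$, so Eq.~(\ref{face}) gives
\be
t\Phi(B)\ge c(\log\ell)^{1/(d-1)} . \label{fat}
\ee
By Eq.~(\ref{rare}) it satisfies $NZ(B)\le\exp(\ell/\log^5\ell)$. On the other hand, Eq.~(\ref{small}) gives $Z(D)\le\exp(-c\ell/\log^4\ell)$ when $\ell/\log^3\ell\le b(D)\le2\ell$. Two increasing events occur disjointly with probability at most the product of their probabilities~\cite{bk}. So whp no large box merges with such a box $D$.

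If $\tau\le t$, the merging procedure produces a box with $\ell\le b\le2\ell$. Trace it backward, always passing to the constituent with the larger value of $b$. This gives a nested chain of spanned boxes. As long as $b\ge\epsilon\ell/2$, each side changes by at most $1+\ell/\log^3\ell$ per step.

{\it Step 2: the chain is nearly cubic.} We claim that whp every member with $\epsilon\ell\le b\le(1-\epsilon)\ell$ has all its sides at least $(1-\epsilon)b$.

Suppose that a member $B$ violates this, with $a_i=b$ and $a_j<(1-\epsilon)b$. Consider the members inside $B$ whose $i$-th side is at least $(1-\epsilon/2)b$. Each has
\[
\Phi\ge F_j\ge(1+\epsilon/2)F_i .
\]
Divide them into $O(\log\ell)$ consecutive groups, within each of which $F_i$ varies by a factor at most $1+\epsilon/4$. The $i$-th side changes by at least $c\ell$ in total. By Step 1, the steps between groups account for only $o(\ell)$ of this. So some group contains boxes $B_0\subset B_1$ whose $i$-th sides differ by at least $c\ell/\log\ell$, and for which $\Phi(B_0)\ge(1+c)F_i(B_1)$.

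By Eqs.~(\ref{rare}) and (\ref{block}), the expected number of spanned pairs of any one such shape and relative position is at most
\[
\ell^C\exp\Big[C\ell\,e^{-2t\Phi(B_0)}-\frac{c\,\ell}{\log\ell}\,e^{-2tF_i(B_1)}\Big].
\]
By Eq.~(\ref{fat}), the ratio of the first term in the bracket to the second is at most $C\log\ell\,\exp[-c(\log\ell)^{1/(d-1)}]$, which tends to zero. The second term is at least $\ell^{\epsilon/2}$ by Eq.~(\ref{ell}), since $F_i(B_1)\le((1-\epsilon)\ell)^{d-1}$. There are only $\ell^C$ shapes and relative positions, so the claim follows.

{\it Step 3: many boxes come close to the cutoff.} With probability $\delta-o(1)$ the chain exists and satisfies Steps 1 and 2. It then has members $S\subset R\subset R'$ whose longest sides, divided by $\ell$, lie in
\[
[\epsilon,2\epsilon],\qquad[1-4\epsilon,1-3\epsilon],\qquad[1-2\epsilon,1-\epsilon].
\]
All sides of $S$ are at least $\epsilon\ell/2$, and all sides of $R$ are at least $(1-5\epsilon)\ell$. By the union bound, some deterministic triple of this kind satisfies
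\[
NZ(S)\,G(S,R)\,G(R,R')\ge\ell^{-C}.
\]
One side of $R'$ exceeds the corresponding side of $R$ by at least $\epsilon\ell$. Equations~(\ref{block}) and (\ref{ell}) give $G(R,R')\le\exp(-\ell^{\epsilon/2})$. Hence
\be
NZ(S)\,G(S,R)\ge\exp(\ell^{\epsilon/3}). \label{many}
\ee

{\it Step 4: the growth is sparse.} We show that $G^{sp}(S,R)=(1-o(1))G(S,R)$. The idea is that help from a dense cluster can be replaced by ordinary growth, which is far more probable. It is in the spirit of the locality principle of Hartarsky and Teixeira~\cite{ht}.

By Eq.~(\ref{ell}) there is $\gamma>0$ such that $e^{-tF}\le\ell^{-\gamma}$ for every face of every box containing $S$. Adding one attacked layer at a time gives
\be
G(B,B')\ge\exp\big[-2\ell^{-\gamma}(\phi(B')-\phi(B))\big]\qquad(S\subset B\subset B'). \label{cheap}
\ee

Suppose that $S$ grows to $R$, and that some cube $X$ of side $h$ contains $M$ attacked sites of $R\setminus S$. Put $B_0=S$. If $B_j\ne R$, some maximal box $D_j$ of $[\omega_t\cap(R\setminus B_j)]$ is within distance two of $B_j$, since otherwise the growth would stop. Let $B_{j+1}$ be the hull of $B_j$ and $D_j$. By induction, $S$ grows to each $B_j$.

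Take the first $j$ for which $B_{j+1}$ meets $X\setminus S$. Put $B=B_j$ and $D=D_j$, and let $B'$ be the hull of $B_{j+1}$ and $X\cap R$. Then $\phi(B')-\phi(B)\le\phi(D)+2dh$, and the following three events occur:
\begin{enumerate}
\item $S$ grows to $B$.
\item $D$ is spanned by the attacked sites of $D\setminus B$, and $X$ contains $M$ attacked sites of $B'\setminus B$.
\item $B'$ grows to $R$.
\end{enumerate}
They depend on the disjoint regions $B\setminus S$, $B'\setminus B$ and $R\setminus B'$. The second has probability at most $\min\{Z(D),\ell^{-6d^2}\}$. By Eq.~(\ref{super}), $G(S,B)G(B',R)\le G(S,R)/G(B,B')$. Using Eq.~(\ref{cheap}) we obtain
\[
1-\frac{G^{sp}(S,R)}{G(S,R)}\le\sum_{B,D,X}\min\{Z(D),\ell^{-6d^2}\}\,\exp\big[2\ell^{-\gamma}(\phi(D)+2dh)\big].
\]
The sum has $O(\ell^{5d})$ terms. Each term with $\phi(D)\le\ell^\gamma$ is $O(\ell^{-6d^2})$. By Eq.~(\ref{small}), each other term is at most $\ell^C\exp(-c\ell^\gamma/\log\ell)$. So the sum tends to zero.

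Step 4 and Eq.~(\ref{many}) verify the hypothesis of Lemma 2. With probability at least $1-\delta-o(1)$, therefore,
\[
A^*\ge\big[(1-5\epsilon)^d-(2\epsilon)^d-o(1)\big]\ell^d .
\]
Since $\epsilon$ and $\delta$ are arbitrary, the proof of Theorem 3 is complete.

\section{Cutoffs and the order of the transition}

The two families behave in the opposite way to the proposed criterion. For $m=2$ the transition on a random regular graph is continuous, yet the cutoff is a power of $N$, and the corresponding Bethe lattice distribution is a power law. For $m=2d-1$ the transition on the hypercubic lattice is a jump, yet every earlier avalanche has polylogarithmic size. A power law would make the fraction of avalanches larger than $(x\rho)^d$ a power of $\log N$. By Eq.~(\ref{profile}), that fraction is instead
\[
N^{-\lambda^{-1}\int_0^xg(s^{d-1})\,ds+o(1)} .
\]

Our results also suggest why the continuous case looked truncated in Ref.~\cite{shukla}. The simulations there had $N=10^4$, so that $N^{1/3}$ is about 22. An $a^{-4}$ tail over so short a range falls far below a line of slope $-5/2$, and its cutoff is hard to distinguish from a multiple of $\log N$.

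The exponent $5/2$ for $3\le m\le z-1$ on the Bethe lattice is not affected by our results. Theorem 3 covers the square lattice with $m=3$ and its analogues with $m=2d-1$, but not the other lattices and thresholds simulated in Ref.~\cite{fsd}. In particular the cases $3\le m\le2d-2$ on the hypercubic lattice are not settled here, because the empty regions are then no longer boxes.

\end{document}
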